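\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Jordan isomorphisms of group algebras]{Jordan isomorphisms of group algebras: splitting and the sharp norm bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Jordan isomorphism $\Phi\colon L^1(G)\to L^1(H)$ between the group algebras of two locally compact groups is the direct sum of an isomorphism and an anti-isomorphism. If $\|\Phi\|<\sqrt2$, then $\Phi$ is either an isomorphism or an anti-isomorphism, and the constant $\sqrt2$ is optimal. Below this constant we also determine the form of $\Phi$ and deduce that $G$ and $H$ are isomorphic. We give an application to two-sided zero product preservers.
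\end{abstract}

\maketitle

\section{Introduction}

A linear map between complex algebras is a \emph{Jordan homomorphism} if it preserves the product $a\circ b=\frac12(ab+ba)$. Such maps arise from isometries and from many other preserver problems, and one would like to know when they are built from homomorphisms and anti-homomorphisms (see the survey~\cite{BZ2}). Herstein~\cite{He} proved that a Jordan homomorphism onto a prime complex algebra is a homomorphism or an anti-homomorphism. Kadison~\cite{Ka} proved that a Jordan $*$-isomorphism defined on a von Neumann algebra splits, along a central projection, into one map of each kind. For semiprime algebras such a splitting need not exist~\cite{BM}. It is available on suitable ideals~\cite{BM,Br}, and for surjective maps on unital algebras that equal their commutator ideal~\cite{BZ1}. The last condition never holds for a group algebra, which always has a character.

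For locally compact groups $G$ and $H$, Alaminos, Extremera, Godoy and Villena~\cite[Theorem~2.3]{AEGV} proved that a \emph{contractive} Jordan isomorphism $\Phi\colon L^1(G)\to L^1(H)$ must be an isometric isomorphism or an isometric anti-isomorphism, so that $G\cong H$. This extends a theorem of Wendel~\cite{We}, and it raises two questions. What can be said with no restriction on $\|\Phi\|$? How large can $\|\Phi\|$ be before the two kinds of maps begin to mix? We answer both.

Algebra isomorphisms of small norm were studied by Kalton and Wood~\cite{KW}. They showed that $G\cong H$ if the norm is less than $1.246$, and that for abelian or connected groups a norm less than $\sqrt2$ suffices. In the abelian case they described these isomorphisms and showed that $\sqrt2$ is optimal. Wood later raised the general bound to $(1+\sqrt3)/2$ and conjectured that it can be replaced by $\sqrt2$ (see~\cite{Wo}).

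In Section~2 we remove the hypothesis on the norm. We will show that every Jordan homomorphism from a Banach algebra onto $L^1(H)$ splits into a homomorphism and an anti-homomorphism along a central idempotent \emph{measure}.

Section~3 contains estimates for measures $\mu$ with $\|\mu\|,\|\mu^{-1}\|<\sqrt2$. As in~\cite{KW}, the starting point is that such a measure has a dominant atom.

In Section~4 we will show that a Jordan isomorphism $\Phi\colon L^1(G)\to L^1(H)$ with $\|\Phi\|<\sqrt2$ is an isomorphism or an anti-isomorphism. A group of order $64$ has a Jordan automorphism of its group algebra, of norm $\sqrt2$, which is neither. We also obtain a formula for $\Phi$ which extends the abelian description of Kalton and Wood. It gives $G\cong H$, and hence the statement conjectured by Wood, as a by-product.

Section~5 applies these results to two-sided zero product preservers.

\section{Jordan homomorphisms onto group algebras}

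Throughout, $G$ and $H$ are locally compact groups. We write convolution in the measure algebra $M(H)$ as juxtaposition and pointwise multiplication with a dot. We identify a group element with its unit point mass and denote every identity by $1$. We abbreviate $\mu(\{x\})$ to $\mu(x)$, so that $(\mu\nu)(x)=\sum_y\mu(y)\nu(y^{-1}x)$. We put $[x,y]=xyx^{-1}y^{-1}$, and $H'$ is the subgroup generated by these commutators. An \emph{involution} is a group element of order two.

The irreducible unitary representations $\sigma$ of $H$ separate the points of $M(H)$. The algebras $\sigma(L^1(H))$ and $\sigma(M(H))$ are weakly dense in the algebra of all bounded operators, and hence prime. Herstein's theorem therefore gives the following fact.
\begin{itemize}
\item[(H)] If $\Phi$ is a Jordan homomorphism onto $L^1(H)$ or onto $M(H)$, then each $\sigma\Phi$ is a homomorphism or an anti-homomorphism.
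\end{itemize}

The first lemma uses an averaging argument of the type introduced by Christensen~\cite{Ch}.

\begin{lemma}\label{trace}
Let $\omega$ be a real positive definite class function on $H$, not necessarily continuous, with $\omega(1)=1$. Then
\[
1-\omega(c)\le16\sup_{x,y\in H}\bigl(1-\omega([x,y])\bigr)\quad\forall c\in H'.
\]
\end{lemma}

\begin{proof}
Let $(\mathcal N,\tau)$ be the tracial von Neumann algebra generated by the GNS representation of $\omega$, and let $\mathbb E$ be its centre-valued trace. We denote elements of $H$ and their images by the same letters. Put $\varepsilon=\sup\|[x,y]-1\|_2$. Since $\|c-1\|_2^2=2(1-\omega(c))$, we have to show that $\|c-1\|_2\le4\varepsilon$ for $c\in H'$.

The element of least norm in the $\|\cdot\|_2$-closed convex hull of $\{yxy^{-1}:y\in H\}$ is central, so it is $\mathbb E(x)$. Hence $\|x-\mathbb E(x)\|_2\le\varepsilon$ for all $x\in H$.

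Let $\mathcal Z$ be the centre of $\mathcal N$, and consider the vector $\xi=1\otimes1$ in the normal bimodule $L^2(\mathcal N)\otimes_{\mathcal Z}L^2(\mathcal N)$. It satisfies $\langle a\xi b,\xi\rangle=\tau(\mathbb E(a)\mathbb E(b))$, so
\[
\|v\xi v^*-\xi\|=\sqrt2\,\|v-\mathbb E(v)\|_2
\]
for each unitary $v\in\mathcal N$. The vector of least norm in the closed convex hull of $\{x\xi x^{-1}:x\in H\}$ is within $\sqrt2\varepsilon$ of $\xi$. It commutes with $H$, and hence with $\mathcal N$. It follows that $\|v-\mathbb E(v)\|_2\le2\varepsilon$ for every unitary $v\in\mathcal N$.

Let $z$ be the largest central projection for which $z\mathcal N$ is abelian. There is a unitary $v$ with $\mathbb E(v)=z$: take the identity on $z\mathcal N$, a cyclic shift on each summand of type $\mathrm I_k$ with $k\ge2$, and the difference of two equivalent complementary projections on the summand of type $\mathrm{II}_1$. Thus $\|1-z\|_2\le2\varepsilon$. For $c\in H'$ we have $cz=z$, whence $\|c-1\|_2\le2\|1-z\|_2\le4\varepsilon$.
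\end{proof}

\begin{theorem}\label{split}
Let $\mathcal A$ be a Banach algebra, and let $\Phi\colon\mathcal A\to L^1(H)$ be a surjective Jordan homomorphism. Then there is a central idempotent $p\in M(H)$ such that
\begin{itemize}
\item $a\mapsto p\,\Phi(a)$ is a homomorphism, and
\item $a\mapsto(1-p)\Phi(a)$ is an anti-homomorphism.
\end{itemize}
In particular, every Jordan isomorphism from $L^1(G)$ onto $L^1(H)$ is the direct sum of an isomorphism and an anti-isomorphism.
\end{theorem}

\begin{proof}
A Jordan homomorphism from a Banach algebra onto a semisimple Banach algebra is bounded~\cite{Si}, so $\Phi$ is bounded. We regard $M(H)$ as a subalgebra of the group von Neumann algebra $VN(H)$. The coefficients of the regular representation lie in $C_0(H)$, so the closed balls of $M(H)$ are compact in the weak operator topology.

Put
\[
\alpha(a,b)=\Phi(ab)-\Phi(a)\Phi(b),\qquad\beta(a,b)=\Phi(ab)-\Phi(b)\Phi(a).
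\]
By (H), $\alpha(a,b)f\beta(a',b')=0$ for all $a,b,a',b'\in\mathcal A$ and $f\in L^1(H)$. Let $z$ be the projection onto the closed span of the ranges of all the operators $f\beta(a,b)$. This space is invariant under $VN(H)$ and its commutant, so $z$ is a central projection of $VN(H)$. We have $z\alpha=0$ and $z\beta=\beta$, and therefore
\begin{equation}\label{zcomm}
z\bigl(\Phi(a)\Phi(b)-\Phi(b)\Phi(a)\bigr)=\beta(a,b).
\end{equation}
By the open mapping theorem there is a constant $C$ such that $z(fh-hf)$ belongs to $L^1(H)$ and has norm at most $C\|f\|_1\|h\|_1$ for all $f,h\in L^1(H)$. Letting first $f$ and then $h$ tend to point masses, we see that $z([x,y]-1)$ is a measure of norm at most $C$ for all $x,y\in H$. Since $cc'-1=c(c'-1)+(c-1)$, the operator $z(c-1)$ is a measure for each $c\in H'$. Let $L(c)$ be its norm in $M(H)$.

We claim that $L\le16C$. The function $L$ is invariant under conjugation by $H$, and $L(c^{-1}c')$ is the distance between $z(c-1)$ and $z(c'-1)$ in $M(H)$. The metric of an $L^1$-space is of negative type. Hence, by Schoenberg's theorem, $e^{-sL}$ is positive definite on $H'$ for each $s>0$. Its extension by zero is a positive definite class function on $H$. Lemma~\ref{trace} gives $1-e^{-sL}\le16(1-e^{-sC})$, and the claim follows on dividing by $s$ and letting $s\to0$.

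Let $N$ be the closure of $H'$. If $N$ is not compact, then some net in $H'$ tends weakly to $0$ in $VN(H)$. By the claim $z\in M(H)$, and we take $p=z$.

If $N$ is compact, then its normalized Haar measure $m_N$ is a central idempotent in the weakly closed convex hull of $H'$. By the claim, $p=z(1-m_N)$ is a measure. Clearly $p\alpha=0$. Moreover $(1-p)\beta=m_N\beta=0$ by~\eqref{zcomm}, because $m_NL^1(H)\cong L^1(H/N)$ is commutative.
\end{proof}

\section{Invertible measures of small norm}

Fix $K$ with $1\le K<\sqrt2$, and let $\mathcal S$ be the set of invertible $\mu\in M(H)$ with $\|\mu\|,\|\mu^{-1}\|\le K$.

Let $\mu\in\mathcal S$. Since $\sum_x\mu(x)\mu^{-1}(x^{-1})=1$, there is $t\in H$ with $|\mu(t)|\ge1/K$. It is unique, because $1/K>K/2$, and we call it the \emph{dominant atom} of $\mu$. The dominant atom of $\mu^{-1}$ is $t^{-1}$. Indeed, otherwise the moduli $r,s$ of the two dominant masses would satisfy
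\[
1\le r(K-s)+(K-r)s=\tfrac12K^2-2\bigl(r-\tfrac K2\bigr)\bigl(s-\tfrac K2\bigr)<1.
\]
We can therefore write
\[
\mu=a(1+\rho)t,\qquad\mu^{-1}=a't^{-1}(1+\rho'),\qquad\rho(1)=\rho'(1)=0,
\]
with $a,a'\in\mathbb C$. The norms $\kappa=\|\rho\|$ and $\kappa'=\|\rho'\|$ are at most $K^2-1<1$. We keep this notation, adding subscripts when there are several measures.

\begin{lemma}\label{atoms}
Let $\mu\in\mathcal S$, and put $\varepsilon_K=2K^{-2}-1>0$. Then $\|\rho+\rho'\|<1$, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $c\in H$ and $c^2\ne1$, then $|\rho(c)|<1-\kappa$ and $|\rho'(c)|<1-\kappa'$.
\item[\rm(ii)] If $\max\{|\rho(u)|,|\rho'(u)|\}\ge q>0$ for two different involutions $u$, then
\[
\frac{2q^2}{1+q}\le\frac{(1-\kappa)^2-\varepsilon_K}{1+\kappa}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the mass of the convolution $|\rho|\,|\rho'|$ on $H\setminus\{1\}$. From $(1+\rho)(1+\rho')=1/(aa')$ we get $\|\rho+\rho'\|\le E$ and $|aa'|^{-1}\le1+\kappa\kappa'-E$. Hence
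\[
(1+\kappa)(1+\kappa')\le K^2(1+\kappa\kappa'-E),
\]
which gives $2E\le(1-\kappa)(1-\kappa')-\varepsilon_K$. Since $1-\kappa'\le1-\kappa+E$, we obtain
\begin{equation}\label{Ebound}
E\le\frac{(1-\kappa)^2-\varepsilon_K}{1+\kappa}<1.
\end{equation}

(i) Put $r=|\rho(c)|$. Then $E\ge r|\rho'(c)|\ge r(r-E)$, so $E\ge r^2/(1+\kappa)$. Now~\eqref{Ebound} gives $r<1-\kappa$. The other inequality is symmetric.

(ii) Let $u,v$ be the involutions, and put $s_u=|(\rho+\rho')(u)|$ and $s_v=|(\rho+\rho')(v)|$. One of $|\rho(u)|,|\rho'(u)|$ is at least $q$ and the other is at least $q-s_u$, and similarly at $v$. Therefore
\[
E\ge|\rho(u)\rho'(v)|+|\rho(v)\rho'(u)|\ge2q^2-q(s_u+s_v)\ge2q^2-qE,
\]
and~\eqref{Ebound} applies again.
\end{proof}

\begin{lemma}\label{log}
Put $\phi_K=\arcsin(K/2)<\pi/4$. To each $\mu\in\mathcal S$ one can assign $b\in M(H)$, with $b=0$ when $\kappa=0$, such that
\begin{enumerate}
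\item[\rm(i)] $\mu$ is a scalar multiple of $e^bt$, $b(1)=0$, and $\|b\|\le\phi_K$;
\item[\rm(ii)] $\|b\|\le|b(H)|+\frac12$;
\item[\rm(iii)] if $b(H)=0$, then $\kappa<0.575$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha$ with $\alpha^2=aa'$ and $\re\alpha\ge0$. Put $A=\alpha(1+\rho)$, so that $A^{-1}=\alpha(1+\rho')$ and $\|A\|\|A^{-1}\|\le K^2$. Let
\[
C=\tfrac12(A+A^{-1}),\qquad D=\tfrac12(A-A^{-1}).
\]
Then $D(1)=0$ and
\[
\|D\|\le\tfrac12|\alpha|(\kappa+\kappa')\le\tfrac12|\alpha|\sqrt{(1+\kappa)(1+\kappa')}\le K/2.
\]
Write $\|D\|=\sin\phi$ with $0\le\phi\le\phi_K$.

Define $R=(1+D^2)^{1/2}=1+\sum_{k\ge1}\binom{1/2}{k}D^{2k}$. Since
\[
\sum_{k\ge1}\Bigl|\binom{1/2}{k}\Bigr|\sin^{2k}\phi=1-\cos\phi<\tfrac12
\]
and $\|C-\alpha\|\le|\alpha|/2$, we have $\|C+R-(1+\alpha)\|<\frac12(1+|\alpha|)\le|1+\alpha|$. So $C+R$ is invertible. As $C$ and $R$ commute and have the same square, $C=R$. Thus $A=e^B$, where $B=\operatorname{arsinh}D$. Put $b=B-B(1)$. Comparison with the power series of $\arcsin$ gives
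\begin{equation}\label{bD}
\|b\|\le\phi,\qquad\|b-D\|\le\phi-\sin\phi.
\end{equation}
This proves (i).

Put $N=\cos\phi+\sin\phi$ and
\[
\eta=\sum_{k\ge1}\Bigl|\binom{1/2}{k}\Bigr|\,|D|^{2k}(H\setminus\{1\}).
\]
Then $|\alpha|=|R(1)|\ge\cos\phi+\eta$ and $\|R-\alpha\|\le\eta$. The two numbers $\|A^{\pm1}\|=|\alpha|+\|R-\alpha\pm D\|$ are therefore at least $N$, and their sum is at least $2N+2\eta$. Consequently
\begin{equation}\label{eta}
N(N+2\eta)\le\|A\|\|A^{-1}\|<2.
\end{equation}
Moreover $\|A\|\le2/N$, so that
\begin{equation}\label{kappa}
\frac{1-\kappa}{1+\kappa}=\frac{|\alpha|-\|A-\alpha\|}{\|A\|}\ge\frac{N(\cos\phi-\sin\phi)}2=\frac{\cos2\phi}2.
\end{equation}

If $\phi\le\frac12$, then (ii) is clear. Also~\eqref{kappa} gives $\kappa<0.575$, because $\cos1>0.54$.

Suppose that $\phi>\frac12$. Consider the probability measure $P=|D|/\sin\phi$, and put $s=\sum_xP(x)^2$. By the Cauchy--Schwarz inequality $P^2(x)\le s$ for all $x$, so $P^{2k}(1)\le s$ for all $k\ge1$. Hence $\eta\ge(1-s)(1-\cos\phi)$, and~\eqref{eta} yields
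\[
1-s<F(\phi):=\frac{1-\sin2\phi}{2(\cos\phi+\sin\phi)(1-\cos\phi)}.
\]
The function $F$ decreases on $(0,\pi/4)$, with $F(0.5)=0.477\ldots$ and $F(0.55)=0.268\ldots$. Let $p=P(v)$ be the largest mass of an atom of $P$. Then $p\ge s>\frac12$ and $2p(1-p)\le1-s$. Hence $p>0.6$, and $p>0.8$ if $\phi\ge0.55$. By~\eqref{bD},
\[
\|b\|-|b(H)|\le2|b|(H\setminus\{v\})\le2(\phi-p\sin\phi).
\]
Since $0.55-0.6\sin0.55=0.236\ldots$ and $\frac\pi4-0.8\sin\frac\pi4=0.219\ldots$, this proves (ii). Finally,
\[
|b(H)|\ge(2p-1)\sin\phi-(\phi-\sin\phi)\ge1.2\sin\phi-\phi>0,
\]
so (iii) is vacuous in this case.
\end{proof}

We will use the \emph{angle} of an invertible operator $T$ on a Hilbert space, a notion due to Gustafson and Krein (see~\cite{Gu}):
\[
\angle T=\sup_{\xi\ne0}\arccos\frac{\re\langle T\xi,\xi\rangle}{\|T\xi\|\|\xi\|}.
\]
It is invariant under inversion and under unitary conjugation. The triangle inequality on the unit sphere gives $\angle(ST)\le\angle S+\angle T$. We have $\angle e^B\le\|B\|$, because the curve $s\mapsto e^{sB}\xi/\|e^{sB}\xi\|$ has speed at most $\|B\|$. For a unitary, the angle is the maximum of $|\arg\lambda|$ over the spectrum. If $\angle T<\pi$, then the spectrum of $T$ misses $(-\infty,0]$, since its leftmost point on that ray would be an approximate eigenvalue. Finally, for unitaries $U_k$, moving all of them to the right shows that
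\begin{equation}\label{words}
(A_1U_1)\cdots(A_rU_r)=1\ \implies\ \angle(U_1\cdots U_r)\le\sum_k\angle A_k.
\end{equation}

\begin{lemma}\label{four}
Let $\mu_1,\dots,\mu_4\in\mathcal S$ satisfy $\mu_1\mu_2^{-1}=\mu_3\mu_4^{-1}$. Put
\[
x=t_1t_2^{-1},\quad y=t_3t_4^{-1},\quad c=yx^{-1},\quad\Sigma=b_1-b_2-b_3+b_4.
\]
Then $c^2=1$, and the following hold.
\begin{enumerate}
\item[\rm(i)] Suppose that $c\ne1$, that $c$ commutes with $x$, and that all $\kappa_k,\kappa_k'$ are at most $\kappa_*$. Then
\[
\max\{|\rho_2'(c)|,|\rho_3(c)|\}\ge\frac{1-\kappa_*}{1+\kappa_*}.
\]
\item[\rm(ii)] $\Sigma(H)=0$ if $c=1$, and $\Sigma(H)=\pm i\pi/2$ otherwise.
\item[\rm(iii)] If $u$ is a central involution and $c\in\{1,u\}$, then $\Sigma(u)=\Sigma(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=\mu_1\mu_2^{-1}$, and suppose that $c\ne1$. Assume first that $|X(y)|\ge|X(x)|$. The measure $Z=(1+\rho_1)(1+x\rho_2'x^{-1})$ is a multiple of $Xx^{-1}$, so $|Z(c)|\ge|Z(1)|$. Put $r=|\rho_1(c)|$ and $s=|\rho_2'(x^{-1}cx)|$.

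If $c^2\ne1$, then the product of the two atoms at $c$ contributes to neither $Z(1)$ nor $Z(c)$. Hence $1\le r+s+\kappa_1\kappa_2'-rs$, that is, $(1-r)(1-s)\le\kappa_1\kappa_2'$. This contradicts Lemma~\ref{atoms}(i), so $c^2=1$.

Now an element of $\{1,c\}$ times an element outside $\{1,c\}$ lies outside $\{1,c\}$. Therefore
\[
1\le r+s+rs+(\kappa_1-r)(\kappa_2'-s)\le r+(1+r)\kappa_2'.
\]
Thus $r\ge(1-\kappa_2')/(1+\kappa_2')$, and likewise $s\ge(1-\kappa_1)/(1+\kappa_1)$. If $|X(x)|\ge|X(y)|$, the same argument applies to $\mu_3\mu_4^{-1}$ and $c^{-1}$. This proves that $c^2=1$ and gives (i).

For the rest we use the determinant argument of de la Harpe and Skandalis~\cite{HS}. The relation $\mu_1\mu_2^{-1}\mu_4\mu_3^{-1}=1$ can be written as
\begin{equation}\label{prodexp}
e^{\beta_1}e^{\beta_2}e^{\beta_3}e^{\beta_4}=\lambda c,
\end{equation}
where $\lambda\in\mathbb C$ and the $\beta_k$ are conjugates of $b_1,-b_2,b_4,-b_3$ by elements of $H$. Let $M(H)$ act on $\ell^2(H)$ through the discrete parts of measures. For central $v\in H$, the functional $\mu\mapsto\mu(v)$ defines a bounded trace $\tau_v$ on the $C^*$-algebra generated by this action.

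For $0\le s\le1$ the operator $U(s)=e^{s\beta_1}\cdots e^{s\beta_4}$ has angle at most $4\phi_K<\pi$. So its principal logarithm is defined, and
\[
\frac d{ds}\tau_v(\Log U(s))=\tau_v\bigl(U'(s)U(s)^{-1}\bigr)=\Sigma(v).
\]
Thus $\tau_v(\Log\lambda c)=\Sigma(v)$. Take $v=1$, so that $\Sigma(v)=0$. If $c=1$, we get $\lambda=1$. If $c\ne1$, we get $\Log\lambda+\Log(-\lambda)=0$, so $\lambda=\pm i$. Taking total masses in~\eqref{prodexp} gives $e^{\Sigma(H)}=\lambda$, and (ii) follows because $|\Sigma(H)|<\pi$. For (iii), take $v=u$ and note that $\Log(\pm iu)=\pm\frac{i\pi}2u$.
\end{proof}

\section{Jordan isomorphisms of small norm}

We call a map $F$ from $G$ to a group a \emph{semi-homomorphism} if
\[
F(1)=1,\qquad F(gh^{-1}g)=F(g)F(h)^{-1}F(g)\quad\forall g,h\in G.
\]
Such a map preserves inverses and products of the form $ghg$. A \emph{line} in $G$ is a sequence $g_k=s^kg_0$ $(k\in\mathbb Z)$, where $s\in G$. Its terms $g_0$ and $g_1$ can be prescribed arbitrarily. Since $g_{k+1}=g_kg_{k-1}^{-1}g_k$, a semi-homomorphism satisfies
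\begin{equation}\label{line}
F(g_k)=\bigl(F(g_1)F(g_0)^{-1}\bigr)^kF(g_0).
\end{equation}

\begin{lemma}\label{rigid}
Let $\nu$ be a semi-homomorphism from $G$ to the unitary group of a Hilbert space. Suppose that there are invertible operators $A_g$ with $\angle A_g\le\frac12$ such that $g\mapsto A_g\nu(g)$ is a homomorphism (respectively, an anti-homomorphism). Then $\nu$ is a homomorphism (respectively, an anti-homomorphism).
\end{lemma}

\begin{proof}
Passing to the opposite group, we need only treat homomorphisms. By~\eqref{words},
\[
g_1\cdots g_r=1\ \implies\ \angle\bigl(\nu(g_1)\cdots\nu(g_r)\bigr)\le r/2.
\]
For $r=3$ this can be improved. If $ghk=1$ and $d=\nu(g)\nu(h)\nu(k)$, then $\angle d<\pi/2$ and
\[
d^2=\nu(ghg)\nu(g^{-2})\nu(gkg)\nu(h)\nu(k).
\]
The five arguments have product $1$, so
\begin{equation}\label{fivefourths}
\angle d=\tfrac12\angle d^2\le\tfrac54.
\end{equation}

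The products $c=\nu(g_1)\cdots\nu(g_r)$ with $g_1\cdots g_r=1$ form a group $C$, which is normalized by $\nu(G)$. For such a product, put $\gamma=g_r\cdots g_1$ and $\tilde c=\nu(g_r)\cdots\nu(g_1)$. Then
\[
\nu(l\gamma)=\nu(g_1\cdots g_r\,l\,g_r\cdots g_1)=c\,\nu(l)\,\tilde c\quad\forall l\in G,
\]
and so $[c,\nu(l)]=\nu(l\gamma)\nu(\gamma^{-1})\nu(l^{-1})$. By~\eqref{fivefourths},
\[
\psi:=\sup\{\angle[c,\nu(l)]:c\in C,\ l\in G\}\le\tfrac54.
\]
We now use Culler's identity~\cite{Cu}, in the form
\[
[c,y]^3=[cyc^{-1},y^{-1}cyc^{-2}]\,[y^{-1}cy,y^2].
\]
For $c\in C$ and $y=\nu(l)$, the first factor is conjugate to some $[c',y]^{-1}$ and the second is some $[c'',\nu(l^2)]$, with $c',c''\in C$. Hence $\angle[c,y]^3\le2\psi$. The spectral mapping theorem gives $\min\{3\psi,2\pi-3\psi\}\le2\psi$. Since $5\psi\le\frac{25}4<2\pi$, we conclude that $\psi=0$. Thus $C$ commutes with $\nu(G)$.

Finally, let $c=\nu(g)\nu(h)\nu(gh)^{-1}\in C$. By~\eqref{line}, $c^k=\nu(g^k)\nu(h)\nu(g^kh)^{-1}$. So all powers of $c$ have angle less than $\pi/2$, which forces $c=1$.
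\end{proof}

For the next three lemmas, fix a Jordan isomorphism $\Phi\colon L^1(G)\to L^1(H)$ with $K=\|\Phi\|<\sqrt2$. By~\cite[Lemma~2.2]{AEGV}, it extends to a Jordan isomorphism $M(G)\to M(H)$ which has the same norm and is continuous for the strict topologies. We denote the extension by $\Phi$ as well, and we put $\mu_g=\Phi(\delta_g)$.

Jordan isomorphisms preserve the identity, inverses and products of the form $aba$. So $g\mapsto\mu_g$ is a semi-homomorphism with values in $\mathcal S$. It is strictly continuous, and hence weak$^*$ continuous. Moreover,
\begin{equation}\label{integral}
\langle\Phi m,\psi\rangle=\int_G\langle\mu_g,\psi\rangle\,dm(g)\quad\forall m\in M(G),\ \forall\psi\in C_0(H).
\end{equation}
To see this, apply $\Phi$ to the Bochner integral $m\circ f=\int\delta_g\circ f\,dm(g)$, pair with $\psi$, and let $\Phi f$ run through a bounded approximate identity of $L^1(H)$.

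By (H), applied to the trivial representation, $\chi(g)=\mu_g(H)$ is a continuous character of $G$. Composing $\Phi$ with the isometric automorphism $f\mapsto\bar\chi\cdot f$, we may and do assume that $\mu_g(H)=1$. Let $t(g)$, $\kappa(g)$ and $b_g$ be the objects attached to $\mu_g$ in Section~3, and put $\vartheta(g)=-ib_g(H)$. Then
\begin{equation}\label{mug}
\mu_g=e^{-i\vartheta(g)}e^{b_g}t(g),\qquad|\vartheta(g)|\le\phi_K<\pi/4.
\end{equation}

For a group element $u$ with $u^2=1$, and $\lambda$ in the circle group $\mathbb T$, we put
\[
w(u,\lambda)=\frac{1+u}2+\lambda\,\frac{1-u}2.
\]
This measure is unitary and multiplicative in $\lambda$. We have $w(u,-1)=u$ and $w(u,e^{-2is})=e^{is(u-1)}$ for real $s$.

\begin{lemma}\label{lines}
The following assertions hold.
\begin{enumerate}
\item[\rm(i)] There are an odd positive integer $n$ and a map $j$ from $G$ onto $\{r\in\mathbb Z:|r|<n/2\}$ such that $\vartheta=\frac\pi{2n}j$. Along each line, $j$ is an arithmetic progression modulo $n$.
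\item[\rm(ii)] For each line $\ell=(g_k)$ there is $u_\ell\in H$ with $u_\ell^2=1$ which commutes with $x=t(g_1)t(g_0)^{-1}$ and satisfies $t(g_k)\in\{1,u_\ell\}x^kt(g_0)$. Moreover, there is a unitary measure $Y_\ell$ such that the measures
\[
\nu_k=w(u_\ell,e^{-2i\vartheta(g_k)})\,t(g_k)
\]
satisfy $\nu_k=Y_\ell^k\nu_0$.
\item[\rm(iii)] If $Y_\ell=w(u_\ell,\lambda)$ with $\lambda\ne-1$, then $g_1=g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(g_k)$ be a line. By~\eqref{line}, $\mu_{g_k}=X^k\mu_{g_0}$ for some $X\in M(H)$. Put
\[
x_k=t(g_{k+1})t(g_k)^{-1},\qquad d_k=\vartheta(g_{k+1})-\vartheta(g_k).
\]
By Lemma~\ref{four}(ii), the $d_k$ are congruent modulo $\pi/2$, and $x_k=x_l$ if and only if $d_k=d_l$.

(i) In particular $\vartheta(g^k)\equiv k\vartheta(g)$ modulo $\pi/2$. Since $\vartheta$ is bounded, it is real. All powers of $e^{4i\vartheta(g)}$ have argument at most $4\phi_K<\pi$ in modulus. So this number is a root of unity whose order is odd and bounded independently of $g$. The finite set $\{e^{4i\vartheta(g)}:g\in G\}$ is closed under powers, and hence contains a square root of each of its elements. It is also closed under $(\alpha,\beta)\mapsto\alpha^2\beta^{-1}$. It is therefore a group of some odd order $n$, and (i) follows.

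(ii) If all $d_k$ vanish, take $u_\ell=1$ and $Y_\ell=x$. Otherwise the sequence $(d_k)$ is periodic and takes exactly two values, $\beta>0$ and $\beta-\pi/2$. Let $x_+$ and $x_-$ be the corresponding values of $x_k$. By Lemma~\ref{four}, $u_\ell=x_+x_-^{-1}$ is an involution.

The two values occur consecutively in both orders. Applying Lemma~\ref{four}(ii) to the corresponding two expressions $\mu_{g_{k+2}}\mu_{g_k}^{-1}$ for $X^2$, we get $x_+x_-=x_-x_+$. Thus $u_\ell$ commutes with $x_\pm$, and $\nu_{k+1}\nu_k^{-1}=w(u_\ell,e^{-2id_k})x_k$ does not depend on $k$.

(iii) We work in the regular representation. By~\eqref{mug},
\[
W_k:=\mu_{g_k}\nu_k^{-1}=e^{b_{g_k}}e^{-i\vartheta(g_k)u_\ell}
\]
has angle at most $2\phi_K<\pi/2$. Hence $\re\langle W_k\xi,\xi\rangle\ge K^{-1}\cos(2\phi_K)\|\xi\|^2$ for all $\xi$. Since $W_{k+1}=XW_kY_\ell^{-1}$, a weak cluster point $W$ of the Ces\`aro means of $(W_k)$ is invertible and satisfies $XW=WY_\ell$. Therefore $(X-1)(X-\lambda)=0$. Multiplying by $\mu_{g_0}$ and using the injectivity of $\Phi$, we get
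\[
\delta_{g_2}-(1+\lambda)\delta_{g_1}+\lambda\delta_{g_0}=0.
\]
If $g_1\ne g_0$, then also $g_1\ne g_2$, and so $\lambda=-1$.
\end{proof}

\begin{lemma}\label{bij}
The map $t\colon G\to H$ is a continuous bijection. For each compact neighbourhood $V$ of $1$, the set $t(V)$ has positive Haar measure.
\end{lemma}

\begin{proof}
If $t(g_1)=t(g_0)$, then the line through these points has $Y_\ell=w(u_\ell,e^{-2id_0})$ with $|d_0|<\pi/2$. So $g_1=g_0$ by Lemma~\ref{lines}(iii).

Let $U$ be an open neighbourhood of $t(g)$. Then $|\mu_g|(U)>K/2$. By weak$^*$ continuity, $|\mu_h|(U)>K/2$ for all $h$ near $g$. The mass of $|\mu_h|$ off $t(h)$ is less than $K/2$, so $t(h)\in U$. Thus $t$ is continuous.

We claim that the support of each non-zero $m\in M(G)$ contains a compact set $L$ with $|\Phi m|(t(L))>0$. Put $\varepsilon=\frac13(2/K-K)$. If $|\lambda-\mu_g(t(g))|\le\varepsilon$, then
\begin{equation}\label{approxatom}
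\|\mu_g-\lambda\,t(g)\|\le|\lambda|-\varepsilon.
\end{equation}
For fixed $\lambda$, the set of $g$ satisfying~\eqref{approxatom} is closed, and finitely many of these sets cover $G$. So~\eqref{approxatom} holds for all $g$ with a simple Borel function $\lambda=\lambda(g)$.

Write $dm=\omega\,d|m|$ with $|\omega|=1$. By Lusin's theorem there is a compact set $L$ in the support of $m$ on which $\lambda\cdot\omega$ is continuous and for which $K|m|(G\setminus L)<\varepsilon|m|(L)$. The map $t$ is a homeomorphism of $L$ onto $t(L)$. Hence, given an open set $U\supseteq t(L)$, there is $\psi\in C_0(H)$ of norm one which vanishes off $U$ and satisfies $\psi(t(g))\lambda(g)\omega(g)=|\lambda(g)|$ on $L$. By~\eqref{integral} and~\eqref{approxatom},
\[
|\Phi m|(U)\ge\re\langle\Phi m,\psi\rangle\ge\varepsilon|m|(L)-K|m|(G\setminus L)>0.
\]
The lower bound does not depend on $U$, so the claim follows by regularity.

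Taking $m=\Phi^{-1}(\delta_y)$ shows that each $y\in H$ lies in $t(G)$. Taking $m=\mathbf 1_V\in L^1(G)$ gives the last assertion.
\end{proof}

\begin{lemma}\label{central}
There is a central element $u\in H$, equal to $1$ if $n=1$ and an involution otherwise, such that
\[
\nu(g)=w(u,e^{-2i\vartheta(g)})\,t(g)
\]
is a semi-homomorphism and
\begin{equation}\label{close}
\mu_g=e^{b_g'}\nu(g)\quad\text{with}\quad\|b_g'\|\le\tfrac12\quad\forall g\in G.
\end{equation}
Moreover, $u_\ell\in\{1,u\}$ for every line $\ell$.
\end{lemma}

\begin{proof}
If $n=1$, then $\vartheta=0$, and everything follows from Lemmas~\ref{log}(ii) and~\ref{four}(ii). Suppose that $n\ge3$, and put $\kappa_*=\sup_g\kappa(g)<1$. This also bounds the numbers $\kappa'$, because $\mu_g^{-1}=\mu_{g^{-1}}$.

We first show that $\kappa_*\ge1/\sqrt3$. Take $g$ with $j(g)=(n-1)/2$. Then $j(g^2)\ne2j(g)$, so $c=t(g^2)t(g)^{-2}\ne1$ by Lemma~\ref{four}(ii). Let $\rho$ belong to $\mu_g$, and put $\tilde\rho=t(g)\rho\,t(g)^{-1}$. The measure $Z=(1+\rho)(1+\tilde\rho)$ is a multiple of $\mu_{g^2}t(g)^{-2}$, so $|Z(1)|\le\kappa_*|Z(c)|$. Hence
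\[
1\le2\kappa_*^2+|(\rho\tilde\rho)(1)|+|(\rho\tilde\rho)(c)|\le3\kappa_*^2.
\]

Put $q=(1-\kappa_*)/(1+\kappa_*)$, and note that $2q^2/(1+q)=(1-\kappa_*)^2/(1+\kappa_*)$. Since $1/\sqrt3>0.575$, we can fix $g_0$ with $\kappa(g_0)>0.575$ and with $\kappa(g_0)$ so close to $\kappa_*$ that the inequality in Lemma~\ref{atoms}(ii) fails. Then $j(g_0)\ne0$ by Lemma~\ref{log}(iii). Further, if $\rho,\rho'$ now belong to $\mu_{g_0}$, at most one involution $u$ satisfies
\begin{equation}\label{heavy}
\max\{|\rho(u)|,|\rho'(u)|\}\ge q.
\end{equation}

Call a line $\ell=(g_k)$ with this $g_0$ \emph{good} if $j$ vanishes at one of its points. The line with $g_1=1$ is good. The values of $j$ on a good line form a subgroup modulo $n$, so as a set of integers they are symmetric about $0$. A finite set cannot also be symmetric about $j(g_0)$. Hence $j(g_k)+j(g_{-k})\ne2j(g_0)$ for some $k$. Apply Lemma~\ref{four} to
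\[
\mu_{g_k}\mu_{g_0}^{-1}=\mu_{g_0}\mu_{g_{-k}}^{-1}.
\]
Part (ii) gives $c\ne1$, so $c=u_\ell$ by Lemma~\ref{lines}(ii). Part (i) then shows that $u_\ell$ satisfies~\eqref{heavy}. Thus all good lines have the same involution $u_\ell=u$.

We will use the following principle twice.
\begin{itemize}
\item[(P)] Let $Q\subseteq G$ contain all good lines. Suppose that $gh^{-1}g\in Q$ whenever $g,h\in Q$ and $j(gh^{-1}g)=2j(g)-j(h)$. Then $Q=G$.
\end{itemize}
To prove it, call the non-empty sets $j^{-1}(r)$ \emph{levels}. As $n$ is odd, the line through $g_0$ and $g_1$ is good whenever $j(g_1)-j(g_0)\in\{\pm1,\pm2\}$. So $Q$ contains two consecutive levels. Suppose that $Q$ contains the levels $r-1$ and $r$, and let $j(k)=r+1$. Pick $g$ with $j(g)=r$ and put $h=gk^{-1}g$. Then $j(h)$ is congruent, and hence equal, to $r-1$. Therefore $k=gh^{-1}g\in Q$. The same argument works downwards, and (P) follows.

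First let $Q$ be the set of those $g$ for which $t(g)$ commutes with $u$. Lemma~\ref{lines}(ii), applied to the good line through $1$, gives $g_0\in Q$. It then shows that $Q$ contains all good lines. If $j(gh^{-1}g)=2j(g)-j(h)$, then $t(gh^{-1}g)=t(g)t(h)^{-1}t(g)$ by Lemma~\ref{four}(ii). So $Q=G$, and $u$ is central by Lemma~\ref{bij}.

Next let $Q$ be the zero set of the bounded function $g\mapsto b_g(u)-b_g(H)$. By Lemma~\ref{four}(iii), this function is an arithmetic progression along each good line, and so it is constant there. It vanishes at $1$, hence at $g_0$, and hence on all good lines. The other hypothesis of (P) is Lemma~\ref{four}(iii) with $c=1$. Thus
\[
b_g(u)=b_g(H)=i\vartheta(g)\quad\forall g\in G.
\]
Put $b_g'=b_g-i\vartheta(g)u$. Then $\|b_g'\|=\|b_g\|-|b_g(H)|\le\frac12$ by Lemma~\ref{log}(ii), and~\eqref{mug} becomes~\eqref{close}.

Finally, consider any relation $\mu_{h_1}\mu_{h_2}^{-1}=\mu_{h_3}\mu_{h_4}^{-1}$, with $c$ as in Lemma~\ref{four}. By part (ii) of that lemma, $\nu(h_1)\nu(h_2)^{-1}\nu(h_4)\nu(h_3)^{-1}$ equals $1$ if $c=1$, and equals $uc$ otherwise. By~\eqref{words} and~\eqref{close}, its angle in the regular representation is at most $2$. Since $(uc)^2=1$ and an involution has angle $\pi$, the product is always $1$ and $c\in\{1,u\}$. This proves the remaining assertions.
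\end{proof}

\begin{theorem}\label{main}
Let $G$ and $H$ be locally compact groups, and let $\Phi\colon L^1(G)\to L^1(H)$ be a Jordan isomorphism with $\|\Phi\|<\sqrt2$. Then $\Phi$ is an isomorphism or an anti-isomorphism. More precisely,
\[
\Phi f=e^m\Bigl(\frac{1+u}2\,\Psi f+\frac{1-u}2\,\Psi(\zeta\cdot f)\Bigr)e^{-m}\quad\forall f\in L^1(G),
\]
where
\begin{itemize}
\item $\Psi\colon L^1(G)\to L^1(H)$ is, accordingly, an isometric isomorphism or an isometric anti-isomorphism,
\item $u$ is a central element of $H$ with $u^2=1$,
\item $\zeta\colon G\to\mathbb T$ is a continuous character of finite odd order, and
\item $m\in M(H)$.
\end{itemize}
Furthermore, the topological groups $G$ and $H$ are isomorphic.
\end{theorem}

\begin{proof}
We keep the preceding normalization and notation; the character $\chi$ can be absorbed into $\Psi$. Let $\sigma$ be an irreducible unitary representation of $H$. By (H), $g\mapsto\sigma(\mu_g)$ is a homomorphism or an anti-homomorphism. By~\eqref{close} and Lemma~\ref{rigid}, $\sigma\nu$ is a map of the same kind.

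We claim that $\nu$ itself is a homomorphism or an anti-homomorphism. Otherwise there are elements
\[
\gamma=\nu(g)\nu(h)\nu(gh)^{-1}\ne1,\qquad\gamma'=\nu(l)\nu(k)\nu(kl)^{-1}\ne1.
\]
Each $\sigma$ maps one of them to $1$, so $(1-\gamma)(1-\gamma')=0$. Write $\gamma=w(u,\lambda)x$ and $\gamma'=w(u,\lambda')x'$ with $x,x'\in H$. In the measure algebra of $H/\{1,u\}$ we obtain $1+xx'=x+x'$, so $x$ or $x'$ belongs to $\{1,u\}$. By symmetry we may assume that $x$ does. Then $u\ne1$ and $1-\gamma$ is a non-zero multiple of $1-u$, so $(1-u)\gamma'=1-u$. This forces $x'\in\{1,u\}$, whence $(1+u)\gamma'=1+u$. Thus $\gamma'=1$, a contradiction.

After composing $\Phi$, if necessary, with the isometric anti-automorphism of $L^1(G)$ induced by inversion, we may assume that $\nu$ is a homomorphism. Suppose that $\sigma\Phi$ is an anti-homomorphism. Then so is $\sigma\nu$, and hence $\sigma\nu(G)$ is commutative. Each $\sigma\nu(g)$ is a non-zero multiple of $\sigma(t(g))$, and $t$ is surjective, so $\sigma$ is one-dimensional. Thus every $\sigma\Phi$ is a homomorphism, and therefore $\Phi$ is an isomorphism.

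We turn to the groups. Put
\[
\varphi(g)=u^{j(g)}t(g),\qquad\zeta(g)=(-1)^{j(g)}e^{-2i\vartheta(g)}.
\]
Then $\zeta^n=1$ and $\nu(g)=w(u,\zeta(g))\varphi(g)$. Since $n$ is odd, $(\lambda,x)\mapsto w(u,\lambda)x$ is an injective homomorphism on $\{\lambda:\lambda^n=1\}\times H$. So $\zeta$ and $\varphi$ are homomorphisms.

The elements $t(g^{k+1})t(g^k)^{-1}t(g)^{-1}$ lie in $\{1,u\}$. By continuity, they equal $1$ for $0\le k<n$ when $g$ is near $1$. For such $g$, Lemma~\ref{four}(ii) gives $j(g^n)=nj(g)$, and so $j(g)=0$. Thus $\varphi=t$ and $\zeta=1$ near $1$, and both homomorphisms are continuous.

Suppose that $\varphi(g)=1$. If $j(g)\ne0$, then the line $(g^k)$ has $u_\ell=u$ and $Y_\ell=w(u,\zeta(g))$, which contradicts Lemma~\ref{lines}(iii). Hence $t(g)=1$ and $g=1$. So $\varphi$ is injective. It follows that $z=t^{-1}(u)$ satisfies $\varphi(z)=u$. Since $t$ is surjective, so is $\varphi$. For each small compact neighbourhood $V$ of $1$, Lemma~\ref{bij} and Steinhaus's theorem show that $\varphi(VV^{-1})$ is a neighbourhood of $1$. Therefore $\varphi$ is an isomorphism of topological groups.

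It remains to prove the formula. Let $\Psi\colon M(G)\to M(H)$ be the isometric isomorphism induced by $\varphi$, and put
\[
Sf=\frac{1+u}2\,\Psi f+\frac{1-u}2\,\Psi(\zeta\cdot f)\quad\forall f\in M(G).
\]
Since $z^2=1$ and $n$ is odd, $\zeta(z)=1$. So multiplication by $\zeta$ preserves the summands $(1\pm z)M(G)$, and $S$ is an isomorphism which maps $L^1(G)$ onto $L^1(H)$.

The measure $\mu_zu=e^{b_z'}$ has square $1$ and lies at distance less than $1$ from $1$. Hence $\mu_z=u$. The automorphism $\Theta=\Phi S^{-1}$ therefore satisfies
\[
\Theta(\varphi(g))=\Phi\bigl(w(z,\overline{\zeta(g)})\,g\bigr)=w(u,\overline{\zeta(g)})\,\mu_g=e^{b_g'}\varphi(g).
\]
Formula~\eqref{integral} holds for $\Theta$ as well, and it gives $\|\Theta-I\|\le e^{1/2}-1<1$.

By a theorem of Zeller-Meier~\cite{ZM}, a continuous automorphism of a Banach algebra whose spectrum lies in the open right half-plane is the exponential of a continuous derivation. By a theorem of Losert~\cite{Lo}, every continuous derivation of $L^1(H)$ has the form $f\mapsto mf-fm$ with $m\in M(H)$. So $\Theta f=e^mfe^{-m}$ on $L^1(H)$ for some $m$, and the formula follows.
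\end{proof}

If $\|\Phi\|\le1$, then $\kappa(g)=0$ and $b_g=0$ for all $g$, so the proof gives $\Phi=\Psi$. This recovers~\cite[Theorem~2.3]{AEGV}.

The conclusion $G\cong H$ fails at norm $\sqrt2$, as the groups $\mathbb Z_4$ and $\mathbb Z_2\times\mathbb Z_2$ show~\cite[Example~1]{KW}. The next example shows that the first assertion of Theorem~\ref{main} fails at the same value.

\begin{example}
Let $G$ be the group of order $64$ generated by elements $a,b$ and central involutions $u,v$, subject to $a^4=b^4=1$ and $ba=uab$. Each element can be written uniquely as $x=a^jb^kz$ with $j,k\in\mathbb Z_4$ and $z\in\langle u,v\rangle$. Consider the four central idempotents $p_{\pm\pm}=\frac14(1\pm u)(1\pm v)$, and define a linear map $\Phi$ on $\ell^1(G)$ by
\[
\Phi(x)=\bigl(p_{++}+i^kp_{+-}+i^jp_{-+}+(-1)^{jk}i^{j+k}p_{--}\bigr)x.
\]
The maps $x\mapsto i^j$ and $x\mapsto i^k$ are characters which are trivial on $\langle u,v\rangle$. So $\Phi$ restricts to an automorphism of each of the first three summands. If $x'=a^{j'}b^{k'}z'$, then $x'x=u^{jk'+kj'}xx'$, so $\Phi$ restricts to an anti-automorphism of the fourth. The third and fourth summands are both non-commutative. Hence $\Phi$ is a Jordan automorphism which is neither an automorphism nor an anti-automorphism.

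For $(j,k)=(0,0),(1,0),(0,1),(1,1)$, the factor in parentheses is $1$, $w(u,i)$, $w(v,i)$, $w(uv,i)$, respectively. Adding $2$ to $j$ or to $k$ multiplies it by $u$ or by $v$. Therefore
\[
\|\Phi\|=\tfrac12|1+i|+\tfrac12|1-i|=\sqrt2.
\]
\end{example}

\section{Two-sided zero product preservers}

A linear map $\Phi$ between algebras \emph{preserves two-sided zero products} if $ab=ba=0$ implies $\Phi(a)\Phi(b)=\Phi(b)\Phi(a)=0$. The surjective isometries of group algebras with this property were described in~\cite[Theorem~3.1]{AEGV}. The argument given there, combined with the results above, yields the following.

\begin{theorem}
Let $\Phi\colon L^1(G)\to L^1(H)$ be a bounded linear bijection which preserves two-sided zero products. Then $\Phi f=\mu\,\Psi f$ for all $f\in L^1(G)$, where
\begin{itemize}
\item $\mu$ is an invertible central measure on $H$, and
\item $\Psi$ is the direct sum of an isomorphism and an anti-isomorphism.
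\end{itemize}
If $\|\Phi\|\|\Phi^{-1}\|<\sqrt2$, then $\Psi$ is an isomorphism or an anti-isomorphism, and the topological groups $G$ and $H$ are isomorphic.
\end{theorem}

\begin{proof}
By~\cite[Corollary~2.7]{BGV}, a bounded surjective map between group algebras which preserves two-sided zero products is the product of an invertible central measure $\mu$ and a surjective Jordan homomorphism $\Psi$. Here $\Psi$ is bijective, so Theorem~\ref{split} gives the first assertion.

For $f\in L^1(G)$ and $h\in L^1(H)$ we have $\Psi f\circ h=\Phi(f\circ\Phi^{-1}h)$. Letting $h$ run through an approximate identity of bound $1$, we get $\|\Psi\|\le\|\Phi\|\|\Phi^{-1}\|$. Theorem~\ref{main} now gives the second assertion.
\end{proof}

\end{document}
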